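\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\od}{\odot}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\newenvironment{demo}{\par\medskip\noindent\textbf{Proof :}\ \ }%
{\hfill\rule{2mm}{2mm}\par\bigskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\begin{center}
{\large\bf An elementary construction of the C$^*$-algebraic quantum group\\
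of an algebraic quantum group.}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
Kustermans and Van Daele proved that a multiplier Hopf $^*$-algebra with a
positive left invariant functional can be completed to a C$^*$-algebraic
quantum group. We give a short proof of their theorem, including the
invariance of the Haar weight under the scaling group. It needs no left Hilbert
algebras, no Tomita--Takesaki theory and nothing from the general theory of
locally compact quantum groups.

\section*{Introduction.}

Van Daele's algebraic quantum groups \cite{VD1,VD2} form a self-dual class
which contains the compact and the discrete quantum groups. In \cite{KVD},
Kustermans and Van Daele completed each of them to a C$^*$-algebra and verified
a preliminary version of the axioms of Masuda, Nakagami \& Woronowicz
\cite{MNW}. There was one exception: the Haar weight was only shown to be
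relatively invariant under the scaling group. Their weight comes from a left
Hilbert algebra, and their one-parameter groups come from polar decompositions
of closed operators.

Two later papers are closest to the present one.
\begin{itemize}
\item De Commer and Van Daele \cite{DCVD} discovered that the square of the
antipode, the modular automorphism and the modular element are diagonalizable.
This explains the analytic structure found in \cite{K2} and removes the
exception above.
\item Van Daele \cite{VD3} used part of this to give the simplest construction
that we know of. He passes to a von Neumann algebra, obtains the Haar weights
from left Hilbert algebras, and returns to the C$^*$-algebra through the
general theory of locally compact quantum groups. The polar decomposition of
the antipode is treated in the sequel \cite{VD4}.
\end{itemize}
For related completions in wider settings, see \cite{RY,AV}.

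\medskip

Our purpose is to show that the von Neumann algebra and its modular theory can
be left out altogether. Because the modular automorphism is diagonalizable, the
usual Gaussian smoothing of an approximate unit takes place inside the given
$^*$-algebra. For the resulting net $(u_k)$, a three-line argument gives
$$\sup\{\,\|x\la(b)\| \mid \text{right multiplication by $b$ is a contraction}\,\}
=\lim_k\|x\la(u_k)\|$$
for every $x$ in the C$^*$-algebra, where $\la$ is the GNS-map. We take the
square of this number as the Haar weight of $x^*x$. The left hand side shows
that the weight is lower semi-continuous and canonical. The right hand side
shows that it is additive and that the $^*$-algebra is a core. The axioms can
then be transferred from the $^*$-algebra by continuity.

Several ingredients are borrowed. The diagonalization in section 2 is due to
\cite{DCVD}; we prove it in full, along the lines of \cite{DCVD,VD3}. The use
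of the multiplicative unitary in section 3 is as in \cite{BS,KVD}. The supremum
above and criterion (\ref{bounded}) below are modelled on the weight and the
left bounded vectors of a left Hilbert algebra \cite{C2}. Smoothed approximate
units occur in the proof of the core theorem of \cite{KVD}, and truncating nets
and C$^*$-algebraic constructions of weights occur in \cite{Ver,K1}. The use of
Dini's theorem for slices of weights is also known, cf.\ \cite{KV2}. Our
contribution is the direct route through sections 4 and 5. We quote without
proof only the algebraic identities of section 1, which are also the starting
point of \cite{KVD}, and general facts about C$^*$-algebras (see the appendix).

\medskip

Let us fix some notation. Algebraic tensor products are written $\od$, minimal
C$^*$-tensor products and Hilbert space tensor products $\ot$. The flip is
$\chi$, the identity map is $\io$ and $M(\,\cdot\,)$ stands for a multiplier
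algebra. Inner products are linear in the first variable.

\medskip

Here are the axioms, in the form considered in \cite{KVD}. A
\emph{C$^*$-algebraic quantum group} consists of a C$^*$-algebra $B$, a
non-degenerate $^*$-homomorphism $\de:B\to M(B\ot B)$, a faithful KMS-weight
$\vfi$ on $B$, a norm-continuous one-parameter group $\tau$ on $B$ and an
involutive $^*$-anti-automorphism $R$ of $B$, subject to the following
conditions.
\begin{enumerate}
\item[(Q1)] $(\de\ot\io)\de=(\io\ot\de)\de$, and each of $\de(B)(B\ot1)$ and
$\de(B)(1\ot B)$ spans a dense subspace of $B\ot B$.
\item[(Q2)] $R\tau_t=\tau_tR$, \ $\de\tau_t=(\tau_t\ot\tau_t)\de$ \ and \
$\de R=\chi(R\ot R)\de$.
\item[(Q3)] If $x\in\cM_\vfi$, then $\de(x)\in\overline{\cM}_{\io\ot\vfi}$ and
$(\io\ot\vfi)\de(x)=\vfi(x)1$.
\item[(Q4)] If $a,b\in\cN_\vfi$, if $\om,\theta\in B^*$ and if $\theta$ extends
$\om R\tau_{-i/2}$, then
$$\vfi\bigl(b^*\,(\om\ot\io)\de(a)\bigr)
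=\vfi\bigl((\theta\ot\io)(\de(b^*))\,a\bigr).$$
\item[(Q5)] $\vfi\tau_t=\vfi$, and $\vfi$ commutes with $\vfi R$. By the latter
we mean that each of these weights is invariant under the modular group of the
other and that the two modular groups commute.
\end{enumerate}
The result to be proved is theorem \ref{main}: the reduced C$^*$-algebra of any
algebraic quantum group carries such a structure, extending the algebraic one.

\section{Algebraic quantum groups.}

This section lists the algebraic facts that we take for granted.

Throughout, $(A,\de)$ is a multiplier Hopf $^*$-algebra. So $A$ is a
$^*$-algebra with non-degenerate product, $\de:A\to M(A\od A)$ is a
non-degenerate coassociative $^*$-homomorphism, and the maps
$$T:a\ot b\mapsto\de(b)(a\ot1)\qquad\text{and}\qquad
a\ot b\mapsto\de(a)(1\ot b)$$
are bijections of $A\od A$. We assume that $(A,\de)$ is an \emph{algebraic
quantum group}: there is a non-zero linear functional $\vfi$ on $A$ with
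$\vfi(a^*a)\geq0$ and $(\io\od\vfi)(\de(a)(b\ot1))=\vfi(a)b$ for all
$a,b\in A$.

By \cite{VD1,VD2}, the following holds, where $a,b$ range over $A$.
\begin{enumerate}
\item[(A1)] $A$ is spanned by products. There is a non-zero homomorphism
$\vep:A\to\C$ with $(\io\od\vep)\de=\io$. The antipode $S$ is a linear
anti-automorphism of $A$ with $S(a)^*=S^{-1}(a^*)$ and $\de S=\chi(S\od S)\de$.
\item[(A2)] $\vfi$ is faithful, so $\ip{a}{b}=\vfi(b^*a)$ is an inner product on
$A$.
\item[(A3)] $S\bigl((\io\od\vfi)(\de(a)(1\ot b))\bigr)
=(\io\od\vfi)((1\ot a)\de(b))$.
\item[(A4)] There is an automorphism $\rho$ of $A$ with
$\vfi(ab)=\vfi(b\rho(a))$. It satisfies $\vfi\rho=\vfi$, \
$\rho(a)^*=\rho^{-1}(a^*)$, \ $\rho S^2=S^2\rho$ \ and \
$\de\rho=(S^2\od\rho)\de$.
\item[(A5)] There is an invertible $\delta\in M(A)$ with
$(\vfi\od\io)(\de(a)(1\ot b))=\vfi(a)\delta b$. It satisfies
$\de(\delta)=\delta\ot\delta$ and $S(\delta)=\delta^{-1}$.
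\item[(A6)] There is a non-zero $\mu\in\C$ with $\vfi S^2=\mu\vfi$, \
$\rho(\delta)=\mu^{-1}\delta$ \ and \
$\vfi(S(a))=\vfi(a\delta)=\mu\,\vfi(\delta a)$.
\end{enumerate}
We put $\psi=\vfi S$ and define linear bijections $L,D$ of $A$ by
$La=\delta a$ and $Da=a\delta$.

\section{The one-parameter groups on the $^*$-algebra level.}

We now diagonalize $L$, $D$, $S^2$ and $\rho$. The modular group, the scaling
group and the map $R$ are then obtained by taking powers of eigenvalues.

\medskip

A linear bijection $X$ of a vector space is \emph{locally finite} if every
vector lies in a finite-dimensional $X$-invariant subspace. This property passes
to inverses, to conjugates and to products of commuting maps, and from $X^2$ to
$X$. We call $X$ \emph{positively diagonal} if the space is spanned by
eigenvectors with strictly positive eigenvalues. A linear map $X$ on $A$ is
\emph{positive} if $\ip{Xa}{a}\geq0$ for all $a$; it is then symmetric. By the
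finite-dimensional spectral theorem, a positive locally finite bijection of $A$
is positively diagonal.

In the next two proofs, $c$ is a fixed element of $A$ with $\vfi(c^*c)=1$.

\begin{lemma}\label{delta}
The maps $L$ and $D$ are positive and positively diagonal. Moreover, $\mu=1$ and
$\psi$ is positive.
\end{lemma}
\begin{demo}
Let $a\in A$ and $w=\de(c)(1\ot a)$. By (A5),
$\ip{La}{a}=(\vfi\od\vfi)(w^*w)\geq0$. So $L$ is positive, and in particular
$\delta^*=\delta$.

Write $a\ot c\rho(c^*)=\sum_j\de(p_j)(q_j\ot1)$. Multiply on the left by
$\delta^{2n}\ot\delta^{2n}=\de(\delta^{2n})$ and apply $\io\od\vfi$. This gives
$$\ip{L^nc}{L^nc}\,L^{2n}a=\sum_j\vfi(\delta^{2n}p_j)\,q_j .$$
So every $L^{2n}a$ lies in the span of the $q_j$. Hence $L$ is locally finite
and therefore positively diagonal. So is $D$, because $Da=(L(a^*))^*$.

Take $a\neq0$ with $\delta a=\lambda a$, $\lambda>0$. Then
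$\delta aa^*=\lambda aa^*=aa^*\delta$, and (A6) forces $\mu=1$. Consequently
$\vfi(b^*a\delta)=\vfi(\delta b^*a)$ for all $a,b\in A$, which says that $D$ is
symmetric. Its eigenspaces are thus orthogonal, and
$\psi(a^*a)=\ip{Da}{a}\geq0$ for all $a$.
\end{demo}

We now have $\rho(\delta)=\delta=S^2(\delta)$, so $L$, $D$, $S^2$ and $\rho$
commute with each other.

\begin{proposition}\label{diag}
The maps $S^2$ and $\rho$ are positive and positively diagonal.
\end{proposition}
\begin{demo}
They are positive because $\ip{\rho(a)}{a}=\vfi(aa^*)$ and
$\ip{S^2(a)}{a}=\psi(S(a)S(a)^*)$. It remains to prove local finiteness.

The automorphism $K=S^{-2}\rho$ is symmetric and satisfies
$\de K=(\io\od K)\de$. Put $b=(\vfi\od\io)((c^*\ot1)\de(c))$. Then
$\vep(K^nb)=(\vfi\od\vep)((c^*\ot1)\de(K^nc))=\ip{K^nc}{c}$. So, for $a\in A$,
$$(\io\od\vep K^n)(\de(a)(1\ot b))=(\io\od\vep)(\de(K^na)(1\ot K^nb))
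=\ip{K^nc}{c}\,K^na .$$
The left hand side lies in the span of the first legs of the fixed tensor
$\de(a)(1\ot b)$, and $\ip{K^nc}{c}>0$ for even $n$. Hence $K$ is locally
finite.

For arbitrary $a,b\in A$, we can compute $\psi(ab)$ in two ways:
\begin{align*}
\psi(ab)&=\vfi(S(b)S(a))=\vfi(\rho^{-1}(S(a))\,S(b))
=\psi(b\;S^{-1}\rho^{-1}S(a)),\\
\psi(ab)&=\vfi(ab\delta)=\vfi(b\delta\rho(a))=\psi(b\;\delta\rho(a)\delta^{-1}).
\end{align*}
Since $\psi$ is faithful, it follows that
\begin{equation}\label{rhoprime}
S^{-1}\rho^{-1}S=LD^{-1}\rho .
\end{equation}
Thus $S^{-1}K^{-1}S=LD^{-1}KS^4$. This exhibits
$S^4=(S^{-1}K^{-1}S)\,K^{-1}L^{-1}D$ as a product of four commuting locally
finite maps. So $S^2$ is locally finite, and so is $\rho=S^2K$.
\end{demo}

If $X$ is positively diagonal and $z\in\C$, we let $X^z$ act as $\lambda^z$ on
the eigenspace of $\lambda$. For each vector $v$, the function $z\mapsto X^zv$
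is entire, with values in a finite-dimensional subspace. If $X$ is symmetric,
then $\ip{X^za}{b}=\ip{a}{X^{\bar z}b}$. For positively diagonal $X,Y$, possibly
on different spaces, we have $(X\od Y)^z=X^z\od Y^z$. Evaluation on eigenvectors
also gives the rule
\begin{equation}\label{rule}
FX=YF\quad\Longrightarrow\quad
\begin{cases}
FX^z=Y^zF&\text{if $F$ is linear,}\\
FX^z=Y^{\bar z}F&\text{if $F$ is antilinear.}
\end{cases}
\end{equation}
In particular, commuting maps have commuting powers.

\begin{definition}
For $z\in\C$, put $\si_z=\rho^{iz}$ and $\tau_z=(S^2)^{iz}$. Further, put
$R=S\tau_{i/2}$ and $\si'_t=R\si_{-t}R$ for $t\in\R$.
\end{definition}

\begin{proposition}\label{alg}
Let $z\in\C$, $s,t\in\R$ and $a\in A$.
\begin{enumerate}
\item $\si_z$ and $\tau_z$ are automorphisms of $A$ which preserve $\vfi$. We
have $\si_z(a)^*=\si_{\bar z}(a^*)$, \ $\tau_z(a)^*=\tau_{\bar z}(a^*)$ \ and \
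$\de\tau_z=(\tau_z\od\tau_z)\de$.
\item $R$ is an involutive $^*$-anti-automorphism which commutes with $\tau_z$.
We have $S=R\tau_{-i/2}$, \ $\vfi R=\psi$ \ and \ $\de R=\chi(R\od R)\de$.
\item $\si'_t$ is a $^*$-automorphism which preserves $\vfi$ and commutes with
$\si_s$.
\end{enumerate}
\end{proposition}
\begin{demo}
1. Let $Z$ be $\rho$ or $S^2$. The product of $A$ intertwines $Z\od Z$ with
$Z$, the functional $\vfi$ intertwines $Z$ with the identity of $\C$, and the
involution intertwines $Z$ with $Z^{-1}$. Also, $T$ commutes with $S^2\od S^2$.
Apply (\ref{rule}) to these four maps.

2. By (\ref{rule}), $S$ commutes with $\tau_z$. Hence $R^2=S^2\tau_i=\io$ and
$R(a)^*=S^{-1}\tau_{-i/2}(a^*)=R^{-1}(a^*)=R(a^*)$. The other assertions are
immediate from part 1 and (A1).

3. Call the map in (\ref{rhoprime}) $\rho'$. The left hand side of
(\ref{rhoprime}) shows that $\rho'$ is positively diagonal and that
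$(\rho')^{it}=S^{-1}\si_{-t}S$. This equals $R^{-1}\si_{-t}R=\si'_t$, because
$\tau_{i/2}$ commutes with $S$ and $\si_{-t}$. The right hand side of
(\ref{rhoprime}) shows that $\rho'$ preserves $\vfi$ and commutes with $\rho$.
Now use (\ref{rule}).
\end{demo}

\section{The reduced bi-C$^*$-algebra.}

The next step is to complete $A$ and to extend the maps $\de$, $\si$, $\tau$ and
$R$. Let $H$ be the Hilbert space completion of $A$ and $\la:A\to H$ the
inclusion. By left invariance, the bijection $T$ preserves the inner product of
$A\od A$. So it extends to a unitary $V$ on $H\ot H$.

\begin{lemma}
For every $x\in A$, the map $\la(a)\mapsto\la(xa)$ is bounded.
\end{lemma}
\begin{demo}
Since $(1\ot A)\de(A)$ spans $A\od A$, we may assume that
$x=(\io\od\vfi)((1\ot c^*)\de(b))$ with $b,c\in A$. Then, for all $a,d\in A$,
$$\ip{\la(xa)}{\la(d)}=\ip{V(\la(a)\ot\la(b))}{\la(d)\ot\la(c)} ,$$
so the norm of the map is at most $\|\la(b)\|\,\|\la(c)\|$.
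\end{demo}

Left multiplication is therefore an injective non-degenerate
$^*$-representation of $A$ on $H$. We identify $A$ with its image and write
$A_r$ for its norm closure in $B(H)$.

\begin{proposition}\label{comult}
The formula $\de_r(x)=V(1\ot x)V^*$ defines a non-degenerate $^*$-homomorphism
$\de_r:A_r\to M(A_r\ot A_r)$ which satisfies {\rm(Q1)}. It extends $\de$, in the
sense that $\de_r(a)w=\de(a)w$ for $a\in A$ and $w\in A\od A$.
\end{proposition}
\begin{demo}
We have $T(b\ot ac)=\de(a)T(b\ot c)$. So $\de_r(a)$ acts on the subspace
$A\od A$ of $H\ot H$ as left multiplication by $\de(a)$. It follows that
$\de_r(a)w=\de(a)w$ whenever $w$ lies in $A\od A$, $A\ot1$ or $1\ot A$. In each
of the three cases, these products span $A\od A$. This gives a non-degenerate
$^*$-homomorphism into $M(A_r\ot A_r)$, as well as the density conditions.

For $w\in A\od A$, we have
$(\de_r\ot\io)(\de_r(a))\,(\de_r\ot\io)(w)=(\de_r\ot\io)(\de(a)w)$. The vectors
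$(\de\od\io)(w)w'$ with $w'\in A\od A\od A$ span $A\od A\od A$. So
$(\de_r\ot\io)\de_r(a)$ acts on this space as left multiplication by
$(\de\od\io)\de(a)$. The same holds for the other leg, and coassociativity
follows.
\end{demo}

From here on we write $\de$ for $\de_r$. The extensions in the next proposition
also keep their old names.

\begin{proposition}\label{ext}
The groups $(\si_t)$ and $(\tau_t)$ extend to norm-continuous one-parameter
groups on $A_r$, and $R$ extends to an involutive $^*$-anti-automorphism of
$A_r$. Condition {\rm(Q2)} holds. The elements of $A$ are analytic for both
groups, and on $A$ the analytic extensions are the maps $\si_z$, $\tau_z$ of
section 2.
\end{proposition}
\begin{demo}
A $^*$-automorphism $\alpha$ of $A$ with $\vfi\alpha=\vfi$ is implemented by the
unitary $U_\alpha:\la(a)\mapsto\la(\alpha(a))$, so it extends to $A_r$. This
applies to $\si_t$ and $\tau_t$. For $a\in A$, the functions
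$z\mapsto\si_z(a)$ and $z\mapsto\tau_z(a)$ are entire. This gives the last
assertion and, by density, norm-continuity.

Put $I\la(a)=\la(D^{1/2}R(a^*))$. Then
$$\|I\la(a)\|^2=\ip{DR(a^*)}{R(a^*)}=\psi(R(a^*a))=\vfi(a^*a),$$
so $I$ extends to an anti-unitary operator. By (\ref{rule}), $D^{1/2}$ commutes
with left multiplications. Hence $Ia^*I^{-1}=R(a)$ for $a\in A$, and this
formula extends $R$ to $A_r$. Finally, (Q2) holds on $A$ by propositions
\ref{alg} and \ref{comult}, hence on $A_r$ by continuity.
\end{demo}

\section{The left Haar weight.}

This section contains the main point of the paper. We construct the weight from
the operators of right multiplication, and we prove that it is a KMS-weight for
which $A$ is a core.

\medskip

The map $a\mapsto\si_{i/2}(a)^*=\rho^{1/2}(a^*)$ on $A$ is antilinear,
antimultiplicative and involutive. It is isometric for the inner product, since
$\ip{\rho(a^*)}{a^*}=\vfi(a^*a)$. So it extends to an anti-unitary involution
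$J$ of $H$. For $b\in A$, the bounded operator $r(b)=J\si_{i/2}(b)^*J$ satisfies
\begin{equation}\label{right}
r(b)\la(a)=\la(ab)=a\la(b)\qquad(a\in A).
\end{equation}
In particular, $r(b)$ commutes with $A_r$.

\begin{lemma}\label{unit}
There is a bounded approximate unit $(u_k)$ for $A_r$ which lies in $A$ and is
such that $\|r(u_k)\|\leq1$ and $r(u_k)\to1$ strongly.
\end{lemma}
\begin{demo}
Approximate units are two-sided here, but need not be positive. As $A$ is dense,
$A_r$ has an approximate unit $(e_k)$ in the unit ball of $A$. For $z\in\C$, put
$$e_k(z)=\frac1{\sqrt\pi}\int\exp(-(t-z)^2)\,\si_t(e_k)\,dt .$$
The integral is taken in a finite-dimensional subspace of $A$, so $e_k(z)\in A$.
It multiplies the component of $e_k$ in the $\lambda$-eigenspace of $\rho$ by
$\lambda^{iz}\exp(-(\log\lambda)^2/4)$, so $e_k(z)=\si_z(e_k(0))$. Also,
$\|e_k(z)\|\leq\exp((\mathrm{Im}\,z)^2)$.

Let $x\in A_r$. Then $\|x\si_t(e_k)-x\|=\|\si_{-t}(x)e_k-\si_{-t}(x)\|$ is
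bounded by $2\|x\|$ and tends to $0$ uniformly for $t$ in compact sets. Since
$\int\exp(-(t-z)^2)\,dt=\sqrt\pi$, we get $xe_k(z)\to x$. Likewise
$e_k(z)x\to x$. So $(e_k(z))_k$ is a bounded approximate unit for every $z$.

Take $u_k=e_k(-i/2)$. Then $r(u_k)=Je_k(0)^*J$, and these contractions tend
strongly to $1$ because $A_r$ acts non-degenerately.
\end{demo}

We fix such a net. Since $u_k\to1$ strongly, (\ref{right}) gives
\begin{equation}\label{key}
x\la(b)=\lim_k\,xu_k\la(b)=\lim_k\,r(b)\,x\la(u_k)\qquad(x\in A_r,\ b\in A).
\end{equation}

\begin{definition}
Put $A_1=\{\,b\in A\mid\|r(b)\|\leq1\,\}$. For $x\in A_r^+$, define
$$\vfi_r(x)=\sup_{b\in A_1}\ip{x\la(b)}{\la(b)}\in[0,\infty].$$
\end{definition}

\begin{proposition}\label{weight}
For every $x\in A_r$, we have
\begin{equation}\label{limit}
\vfi_r(x^*x)=\lim_k\|x\la(u_k)\|^2\qquad\text{in }[0,\infty].
\end{equation}
The function $\vfi_r$ is a faithful lower semi-continuous weight. It is
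invariant under $\si$, $\si'$ and $\tau$.
\end{proposition}
\begin{demo}
By (\ref{key}), $\|x\la(b)\|\leq\liminf_k\|x\la(u_k)\|$ for all $b\in A_1$. As
every $u_k$ belongs to $A_1$, we find
$$\vfi_r(x^*x)\leq\liminf_k\|x\la(u_k)\|^2\leq\limsup_k\|x\la(u_k)\|^2
\leq\vfi_r(x^*x).$$
This is (\ref{limit}). So $\vfi_r$ is a pointwise limit of positive functionals,
and hence additive and positively homogeneous. Being a supremum of continuous
functions, it is lower semi-continuous. It is faithful because $A_1$ spans $A$.

Let $\alpha$ be a $^*$-automorphism of $A$ which preserves $\vfi$. Then
$r(\alpha(b))=U_\alpha r(b)U_\alpha^*$, so $U_\alpha$ permutes $\la(A_1)$.
Therefore $\vfi_r$ is invariant under the extension of $\alpha$ to $A_r$. By
proposition \ref{alg}, this covers $\si_t$, $\si'_t$ and $\tau_t$.
\end{demo}

We abbreviate $\cN_{\vfi_r}$, $\cM_{\vfi_r}$ and $\cG_{\vfi_r}$ to $\cN$, $\cM$
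and $\cG$.

\begin{lemma}\label{gns}
An element $x\in A_r$ belongs to $\cN$ if and only if there is a vector
$\xi\in H$ such that
\begin{equation}\label{bounded}
x\la(b)=r(b)\xi\qquad\text{for all }b\in A .
\end{equation}
In that case $\xi=\lim_kx\la(u_k)$ and $\|\xi\|^2=\vfi_r(x^*x)$. We denote this
vector by $\la_r(x)$.
\end{lemma}
\begin{demo}
If (\ref{bounded}) holds, then $x\la(u_k)=r(u_k)\xi\to\xi$, and (\ref{limit})
gives $\vfi_r(x^*x)=\|\xi\|^2$. Conversely, if $x\in\cN$, the net
$(x\la(u_k))$ is bounded and has a weak cluster point $\xi$. By (\ref{key}), this
vector satisfies (\ref{bounded}).
\end{demo}

The lemma shows that $\la_r$ is linear and closed, and that
$\la_r(yx)=y\la_r(x)$ for $y\in A_r$ and $x\in\cN$. By polarization,
$\vfi_r(y^*x)=\ip{\la_r(x)}{\la_r(y)}$ for $x,y\in\cN$. By (\ref{right}),
$A\subseteq\cN$ and $\la_r$ extends $\la$. So $\la_r$ is a GNS-map for $\vfi_r$.

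\begin{theorem}\label{kms}
The weight $\vfi_r$ is a faithful KMS-weight with modular group $\si$. We have
$A\subseteq\cM$ and $\vfi_r=\vfi$ on $A$. Moreover, $A$ is a core for $\la_r$.
\end{theorem}
\begin{demo}
The second assertion follows from the remarks above, because $A$ is spanned by
the products $b^*a$. In particular, $\vfi_r$ is densely defined.

Let $x\in\cN$. Then $(x,\la_r(x))$ is the limit of $(xu_k,x\la(u_k))$ in
$A_r\oplus H$. For fixed $k$, the latter pair is the limit of
$(au_k,\la(au_k))$ as $a\in A$ tends to $x$. So $A$ is a core.

It remains to prove that $\vfi_r(x^*x)=\vfi_r(y^*y)$ when $x\in\cD(\si_{i/2})$
and $y=\si_{i/2}(x)^*$. The relation between $x$ and $y$ is symmetric (see the
appendix), and there is nothing to prove if both sides are infinite. So we may
assume that $x\in\cN$. Put $\xi=\la_r(x)$ and let $b,c\in A$. The equality
$$\ip{\si_z(x)\la(c)}{\la(b)}=\ip{x\la(\si_{-z}(c))}{\la(\si_{-\bar z}(b))}$$
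holds for real $z$, and its right hand side is entire. So it holds for $z=i/2$,
where by (\ref{bounded}) it reads
$$\ip{\la(c)}{y\la(b)}=\ip{r(\si_{-i/2}(c))\,\xi}{\la(\si_{i/2}(b))}.$$
In the special case $x\in A$, we have $y\la(b)=r(b)\la(y)=r(b)J\xi$. Hence
$$\ip{r(\si_{-i/2}(c))\,\eta}{\la(\si_{i/2}(b))}=\ip{\la(c)}{r(b)J\eta}$$
for all $\eta\in\la(A)$, and by continuity for all $\eta\in H$. Returning to
general $x$ and taking $\eta=\xi$, we obtain $y\la(b)=r(b)J\xi$ for all $b\in A$.
By lemma \ref{gns}, $\vfi_r(y^*y)=\|J\xi\|^2=\vfi_r(x^*x)$.
\end{demo}

\section{The invariance of the left Haar weight.}

Here we deduce (Q3) and (Q4) from the corresponding algebraic identities.

For $\theta\in A_r^*$ and $x\in A_r$, write $\theta*x=(\theta\ot\io)\de(x)$. This
element lies in $A_r$, because $\de(x)(A_r\ot1)\subseteq A_r\ot A_r$ and $\theta$
is a norm limit of functionals $\theta(\,\cdot\,c)$ with $c\in A_r$.

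\begin{lemma}\label{weak}
Let $\theta\in A_r^*$ be positive, let $c\in A$ and put
$\theta_c=\theta(c^*\,\cdot\,c)$. Then
$\vfi_r(\theta_c*x)=\theta(c^*c)\,\vfi_r(x)$ for all $x\in\cM^+$.
\end{lemma}
\begin{demo}
Put $m=\theta(c^*c)^{1/2}$ and $p(y)=\vfi_r(\theta_c*(y^*y))^{1/2}$ for
$y\in A_r$. By the definition of $\vfi_r$, the function $p$ is a supremum of
seminorms $y\mapsto f(y^*y)^{1/2}$ with $f\in A_r^*$ positive. So it is
subadditive and lower semi-continuous.

For $a\in A$, the element $w=(c^*\ot1)\de(a^*a)(c\ot1)$ belongs to $A\od A$.
Hence
$$p(a)^2=\vfi((\theta\od\io)(w))=\theta((\io\od\vfi)(w))=m^2\,\|\la(a)\|^2 .$$
Let $y\in\cN$, and choose $a_n\in A$ with $a_n\to y$ and
$\la(a_n)\to\la_r(y)$. Lower semi-continuity gives $p(y)\leq m\|\la_r(y)\|$.
This holds for every element of $\cN$, so also for $y-a_n$. Thus
$$|p(y)-p(a_n)|\leq p(y-a_n)\leq m\,\|\la_r(y)-\la(a_n)\|\to0 ,$$
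and $p(y)=m\|\la_r(y)\|$. Now take $y=x^{1/2}$.
\end{demo}

\begin{theorem}\label{left}
The weight $\vfi_r$ satisfies {\rm(Q3)}.
\end{theorem}
\begin{demo}
By linearity, we may assume that $x\in\cM^+$. We have to show that the
decreasing net of self-adjoint multipliers
$$d_\om=\vfi_r(x)1-(\io\ot\om)\de(x)\qquad(\om\in\cG)$$
tends strictly to $0$. Let $c\in A$. For positive $\theta\in A_r^*$, lemma
\ref{weak} gives
$$\theta(c^*d_\om c)=\vfi_r(\theta_c*x)-\om(\theta_c*x),$$
and this decreases to $0$. In particular $c^*d_\om c\geq0$. Since
$c^*d_\om c\in A_r$, we can apply Dini's theorem on the weak$^*$ compact set
$\{\theta\geq0\mid\|\theta\|\leq1\}$. It shows that $\|c^*d_\om c\|\to0$.

As $c\in A$ was arbitrary, we have $0\leq d_\om\leq\vfi_r(x)1$. Therefore
$\|d_\om c\|^2\leq\vfi_r(x)\,\|c^*d_\om c\|\to0$. The net is bounded and
self-adjoint and $A$ is dense, so $d_\om\to0$ strictly.
\end{demo}

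\begin{corollary}\label{conv}
For every $\theta\in A_r^*$, we have $\theta*\cN\subseteq\cN$, and there is an
operator $C_\theta\in B(H)$ such that $\la_r(\theta*a)=C_\theta\la_r(a)$ for
all $a\in\cN$.
\end{corollary}
\begin{demo}
By linearity, we may assume that $\theta$ is positive. The Kadison--Schwarz
inequality gives $(\theta*a)^*(\theta*a)\leq\|\theta\|\,\theta*(a^*a)$. By the
theorem,
$$\vfi_r(\theta*(a^*a))=\lim_{\om\in\cG}\theta\bigl((\io\ot\om)\de(a^*a)\bigr)
=\|\theta\|\,\vfi_r(a^*a).$$
So $\theta*a\in\cN$ and $\|\la_r(\theta*a)\|\leq\|\theta\|\,\|\la_r(a)\|$.
\end{demo}

\begin{proposition}\label{strong}
The weight $\vfi_r$ satisfies {\rm(Q4)}.
\end{proposition}
\begin{demo}
Let $a,b,\om,\theta$ be as in (Q4), and put
$\bar\theta(x)=\overline{\theta(x^*)}$. Then $\theta*(b^*)=(\bar\theta*b)^*$. By
corollary \ref{conv}, both sides of (Q4) are defined, and the claim is that
$$\ip{C_\om\la_r(a)}{\la_r(b)}=\ip{\la_r(a)}{C_{\bar\theta}\la_r(b)} .$$
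Since $\la(A)$ is dense in $H$, it is enough to treat $a,b\in A$. Then the two
sides are
$$\om\bigl((\io\od\vfi)((1\ot b^*)\de(a))\bigr)\qquad\text{and}\qquad
\theta\bigl((\io\od\vfi)(\de(b^*)(1\ot a))\bigr).$$
On $A$ we have $\theta=\om R\tau_{-i/2}=\om S$, so they are equal by (A3).
\end{demo}

\section{The right Haar weight and the main theorem.}

Only (Q5) is left. It involves the weight $\psi_r=\vfi_rR$, which we describe
first.

\begin{proposition}\label{rightweight}
The weight $\psi_r$ is a faithful KMS-weight with modular group $\si'$. It
extends $\psi$, and $A$ is a core for its GNS-map. For $x\in\cM_{\psi_r}$, we
have $\de(x)\in\overline{\cM}_{\psi_r\ot\io}$ and
$(\psi_r\ot\io)\de(x)=\psi_r(x)1$. Moreover, {\rm(Q5)} holds.
\end{proposition}
\begin{demo}
The map $\gamma(x)=R(x)^*$ is an involutive antilinear $^*$-automorphism of
$A_r$ with $\gamma(A)=A$. We have $\psi_r=\vfi_r\gamma$ on $A_r^+$ and
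$\si'_t=\gamma\si_{-t}\gamma$, whence $\si'_{i/2}=\gamma\si_{i/2}\gamma$. So the
KMS-property and the core property carry over from theorem \ref{kms}. On $A$,
we have $\psi_r=\vfi R=\psi$. Right invariance follows from theorem \ref{left}
and $\de R=\chi(R\ot R)\de$.

By proposition \ref{weight}, $\vfi_r$ is invariant under $\tau$ and $\si'$.
Hence also $\psi_r\si_t=\vfi_r\si'_{-t}R=\psi_r$. The groups $\si$ and $\si'$
commute on $A$ by proposition \ref{alg}, so they commute on $A_r$.
\end{demo}

Propositions \ref{comult}, \ref{ext}, \ref{strong} and \ref{rightweight} and
theorems \ref{kms} and \ref{left} together prove the theorem of Kustermans and
Van Daele, with the improvement due to De Commer and Van Daele.

\begin{theorem}\label{main}
Let $(A,\de)$ be an algebraic quantum group with positive left invariant
functional $\vfi$. Then $A$ acts faithfully by bounded operators on the
GNS-space of $\vfi$, and $(A_r,\de,\vfi_r,\tau,R)$ is a C$^*$-algebraic quantum
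group: all of {\rm(Q1)--(Q5)} hold. It extends the algebraic structure as
follows.
\begin{enumerate}
\item The comultiplication of $A_r$ extends that of $A$.
\item The left Haar weight $\vfi_r$ extends $\vfi$, the right Haar weight
$\vfi_rR$ extends the positive functional $\vfi S$, and $A$ is a core for the
GNS-maps of both.
\item $A$ consists of analytic elements for $\tau$ and for the modular group
$\si$ of $\vfi_r$. On $A$, we have $\si_{-i}=\rho$, \ $\tau_{-i}=S^2$ \ and \
$S=R\tau_{-i/2}$.
\end{enumerate}
\end{theorem}

In particular, $(A_r,\de)$ is a reduced C$^*$-algebraic quantum group in the
sense of \cite{KV}. The paper \cite{KVD} also studies the dual, the modular
element as an affiliated element, and the manageability of the multiplicative
unitary. These topics do not enter the axioms, and we have not needed them.

\section{Appendix: some conventions about weights and slices.}

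We record the definitions and general facts used above; see \cite{C1},
\cite[sections 1 and 2]{K1} and \cite[section 1]{KV}. Let $B$ be a
C$^*$-algebra.

\medskip

A weight on $B$ is an additive, positively homogeneous map
$\vfi:B^+\to[0,\infty]$. We put $\cM_\vfi^+=\{x\in B^+\mid\vfi(x)<\infty\}$ and
$\cN_\vfi=\{x\in B\mid\vfi(x^*x)<\infty\}$. Then $\cN_\vfi$ is a left ideal. The
span $\cM_\vfi$ of $\cM_\vfi^+$ equals the span of $\cN_\vfi^*\cN_\vfi$, its
positive part is $\cM_\vfi^+$, and $\vfi$ extends linearly to it. The weight is
densely defined if $\cM_\vfi$ is dense, and faithful if $\vfi(x^*x)=0$ implies
$x=0$. A subspace of $\cN_\vfi$ is a core for the GNS-map if it is dense in
$\cN_\vfi$ for the norm $\|x\|+\vfi(x^*x)^{1/2}$.

\medskip

A one-parameter group $\si$ of $^*$-automorphisms is norm-continuous if
$t\mapsto\si_t(x)$ is continuous for every $x\in B$. We write $x\in\cD(\si_z)$
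if this function has an extension $f$ which is continuous on the closed
horizontal strip between $0$ and $z$ and analytic inside it; then
$\si_z(x)=f(z)$. If $x\in\cD(\si_{i/2})$ and $y=\si_{i/2}(x)^*$, then
$y\in\cD(\si_{i/2})$ and $\si_{i/2}(y)^*=x$, as one sees from the function
$z\mapsto f(\bar z+i/2)^*$.

A densely defined lower semi-continuous weight $\vfi$ is a KMS-weight with
modular group $\si$ if $\si$ is a norm-continuous one-parameter group such that
$\vfi\si_t=\vfi$ for all $t\in\R$ and
$$\vfi(x^*x)=\vfi(\si_{i/2}(x)\,\si_{i/2}(x)^*)\qquad
\text{for all }x\in\cD(\si_{i/2}).$$

\medskip

Every $\theta\in B^*$ is a linear combination of four positive functionals, and
$\theta(\,\cdot\,e_k)\to\theta$ in norm for a bounded approximate unit $(e_k)$.
The functional $\theta$ and the slice maps $\theta\ot\io$, $\io\ot\theta$ extend
to the multiplier algebras with the same norm, and the extensions are strictly
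continuous on bounded sets. For positive $\theta$ the slice maps are completely
positive, so the Kadison--Schwarz inequality
$(\theta\ot\io)(w)^*\,(\theta\ot\io)(w)\leq\|\theta\|\,(\theta\ot\io)(w^*w)$
holds.

\medskip

For a densely defined lower semi-continuous weight $\vfi$, the set
$$\cG_\vfi=\{\,\lambda\om\mid0<\lambda<1,\ \om\in B^*_+,\ \om\leq\vfi\,\}$$
is directed upwards, and $\vfi(x)=\lim_{\om\in\cG_\vfi}\om(x)$ for $x\in B^+$.
The space $\overline{\cM}_{\io\ot\vfi}$ is the span of those $w\in M(B\ot B)^+$
for which the net $((\io\ot\om)(w))_{\om\in\cG_\vfi}$ converges strictly in
$M(B)$. On this space, $(\io\ot\vfi)(w)$ denotes the strict limit. The slice
$\vfi\ot\io$ is defined in the same way.

\end{document}
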